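# Prime ideals and Casimirs of quantum reflection equation algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove an orbit-method theorem for reflection equation algebras, twisted or untwisted, of every Lie type. Their torus-invariant prime ideals correspond to pairs consisting of an invariant prime (a "quantum conjugacy class") and a Bruhat cell, and we determine all inclusions between them. We show that only finitely many lie over each central character, determine the Casimirs of every prime quotient up to a finite extension, and prove the Dixmier–Moeglin equivalence. For quantum bilinear forms we give closed formulas for all quantum Markov elements, and determine the center exactly for the full algebra and for the skew field of each Bruhat reduction.

## 1. Introduction

Fix a transcendental $q\in\mathbb C$ and a logarithm of it. Let $\mathbb A_N$ be generated by the entries of an $N\times N$ matrix $A=(a_{ij})$ subject to

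$$RA_1R^{t_1}A_2=A_2R^{t_1}A_1R,\qquad R=\sum_{i,j}q^{\delta_{ij}}e_{ii}\otimes e_{jj}+(q-q^{-1})\sum_{i>j}e_{ij}\otimes e_{ji}.$$

This algebra quantizes the space of bilinear forms. Its quotient by $a_{ij}=0$ ($i>j$) and $a_{ii}=1$ is the Nelson–Regge algebra $U'_q(\mathfrak{so}_N)$. We address two questions: what are the reductions, meaning prime quotients, of such an algebra, and what are the Casimirs of each?

### Previous results

Classically, Evens–Lu [EL] and Lu [L] showed that the torus orbits of symplectic leaves are the intersections of twisted conjugacy classes with Bruhat cells. Chan–Lu–To [CLT] determined which intersections are nonempty. Chekhov–Mazzocco [CM] found the Poisson Casimirs of full and block-triangular bilinear forms.

Brodsky–Chekhov–Tang [BCT] proved that the determinant, the Pfaffian and certain ratios of corner minors are central for $\mathbb A_N$. They left the quantum Markov elements open, and singled out the Young-diagram reductions as a direction for further work. Central elements were known for the orthogonal and symplectic reductions [MRS, KL] and for the untwisted algebra [JW].

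For the untwisted algebra, the primes on the open cell come from $U_q(\mathfrak g)$ and are described by Joseph and Letzter [J, JL]. To my knowledge, the whole spectrum had been determined only for $2\times2$ matrices [E]. Related results at roots of unity appear in [SZ].

### New results

Let $G$ be connected reductive with simply connected derived group. Let $X$ be its weight lattice, $W$ its Weyl group, and $U$ its quantized enveloping algebra. Let $\phi$ be an automorphism of the based root datum preserving the invariant form. Section 2 recalls the reflection equation algebra

$$\mathcal O=\bigoplus_{\lambda\in X^+}V_\lambda\otimes V_{\phi\lambda}.$$

The choice $\phi=-w_0$ gives the untwisted algebra. The choice $G=GL_N$, $\phi=1$ gives $\mathbb A_N[\det^{-1}]$.

For each $w\in W$ there are Schubert equations $Q_w\subset\mathcal O$ and a multiplicative set $D_w$ of extremal minors $d_{w,\lambda}$. Call an ideal *stable* if it is a $U$-submodule, and *graded* if it is invariant under the maximal torus.

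**Theorem A.** Let $\mathcal A$ be a noetherian $U$-module algebra with a quantum moment map $\mathcal O\to\mathcal A$, for example $\mathcal A=\mathcal O$. For a stable prime $I$, put
$$P(I,w)=\{a\in\mathcal A: da\in I+Q_w\mathcal A\text{ for some }d\in D_w\}.$$
There is an element $m(I)\in W$ such that
$$w\ge m(I)\iff I\cap D_w=\emptyset\iff P(I,w)\neq\mathcal A .$$
The ideals $P(I,w)$ with $w\ge m(I)$ are exactly the graded primes of $\mathcal A$. Among them,
$$P(I,w)\subseteq P(I',w')\iff I\subseteq I'\text{ and }w\ge w'.$$

Put $Z=\mathcal O^U$ and $L_w=\{\lambda\in X:w\lambda=\phi\lambda\}$.

**Theorem B.**

1. For each character $\chi$ of $Z$, only finitely many stable primes, hence finitely many graded primes, contain $\ker\chi$. For $\chi$ outside countably many hypersurfaces, the only such stable prime is $I=(\ker\chi)\mathcal O$, and $m(I)=e$.
2. Let $P$ be any prime of $\mathcal O$, and let $P(I,w)$ be the largest graded ideal in it. The center of $\operatorname{Frac}(\mathcal O/P)$ is finite over the field generated by the images of $Z$ and of the $d_{w,\lambda}$, $\lambda\in L_w$.
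3. The following are equivalent: $P$ is primitive; $P$ is locally closed; that center is $\mathbb C$; the elements listed in (2) are scalars modulo $P$. If $Z$ acts by scalars modulo $I$, the primitive ideals belonging to $(I,w)$ form a torus of dimension $\operatorname{rk}L_w$.

For $\mathbb A_N$, write $[S|T]$ for the Sklyanin minor with rows $S$ and columns $T$. Put $\ell(S)=\#\{(i,j)\in S\times S^c:i>j\}$, and define

$$C_k=\sum_{|S|=|T|=k}(-q)^{\ell(S)+\ell(T)}\,[S|T]\,[T^c|S^c].$$

For even $N$, let $\mathrm{Pf}=\sum_{\pi\in S_N}(-q)^{\ell(\pi)}a_{\pi_1\pi_2}\cdots a_{\pi_{N-1}\pi_N}$, as in [BCT]. For odd $N$, omit $\mathrm{Pf}$ from all lists. We have $C_0=\det$, and at $q=1$ we have $\sum_k C_kt^{N-k}=\det(A+tA^T)$. Thus the $C_k$ are quantum Markov elements.

**Theorem C.**

1. The center of $\mathbb A_N$ is the polynomial ring in $C_k$ ($0\le k<N/2$) and $\mathrm{Pf}$.
2. For $w\in S_N$, the ring $\mathcal O/P(0,w)$ is a domain. Put $d_k=[w\{1,\dots,k\}\,|\,\{1,\dots,k\}]$. The center of its skew field is the field of rational functions in the algebraically independent elements
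$$C_k\ (1\le k<N/2),\qquad \mathrm{Pf},\qquad \prod_{k\in\gamma}d_kd_{k-1}^{-1}\quad(\gamma\text{ a cycle of }w).$$
Fixed points count as cycles.
3. Let $Y$ be a Young diagram based at the lower-left corner and lying strictly below the diagonal. The $a_{ij}$ with $(i,j)\in Y$ generate $P(0,w_Y)$. Here $w_Y(k)$ is the largest $i\notin w_Y\{1,\dots,k-1\}$ with $(i,k)\notin Y$.

For $w=w_0$, the cycles give the ratios of minors in [BCT]. Part (1) solves the Markov element problem posed there. Its proof also confirms the conjecture in their Appendix D that these elements are killed by the polarization operators.

**Corollary D.** Modulo the sign changes $a_{ij}\mapsto\varepsilon_i\varepsilon_ja_{ij}$, the primes of $U'_q(\mathfrak{so}_N)$ correspond bijectively to the stable primes $I$ of $\mathbb A_N[\det^{-1}]$ with $m(I)=e$. A prime of $U'_q(\mathfrak{so}_N)$ is primitive exactly when it has a central character. Each central character belongs to only finitely many primes.

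In the untwisted semisimple case the stable primes are those of Joseph and Letzter, so Theorems A and B describe the whole spectrum in terms of their classification. In the twisted case we do not enumerate the finite set of stable primes at special central characters. We also do not treat primes of $\mathbb A_N$ that contain $\det$.

The proofs have two main ingredients. A quantum Gram–Schmidt step (§4) moves ideals between adjacent Bruhat cells. A determinant estimate (§6) gives finite length.

## 2. The algebra $\mathcal O$

We use the following standard facts [GW, BG]. In a noetherian ring, Ore sets are denominator sets, and ideals extend to ideals of the localization. Primes of the localization correspond to primes missing the Ore set, whose elements are regular modulo such primes. For a $\mathbb Z^r$-grading, graded-prime ideals are prime, so minimal primes over graded ideals are graded.

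### The product

The invariant form on $X$ is rational and positive definite. All $U$-modules are $X$-graded sums of the simple modules $V_\lambda$, and $|a|$ denotes weight. We use
$$\Delta E_i=E_i\otimes1+K_i\otimes E_i,\qquad \Delta F_i=F_i\otimes K_i^{-1}+1\otimes F_i$$
and the universal $R$-matrix
$$\mathcal R=\Theta\,q^{-(\cdot,\cdot)},\qquad \Theta=1-\sum_i(q_i-q_i^{-1})E_i\otimes F_i+\cdots\in\prod_{\gamma\ge0}U^+_\gamma\otimes U^-_{-\gamma}.$$

Let $u\mapsto u^t$ be the anti-involution that fixes the torus and sends $E_i$ to $q_i^{-1}F_iK_i$. It preserves $\Delta$ and sends $\mathcal R$ to $\mathcal R_{21}$. The quantum coordinate ring $\mathcal O_q(G)$ has two commuting left actions,
$$(a'b''f)(u)=f(a^t\,u\,\phi^{-1}(b)).$$
The matrix coefficients of $V_\lambda$ span $\mathcal O_\lambda\cong V_\lambda\otimes V_{\phi\lambda}$. We speak of first and second weights, and of bigraded subspaces.

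Write $f\cdot g=\mathsf m(f\otimes g)$ for the usual product, and $\sigma$ for the flip. Number the actions on $f\otimes g$ by $1,2$ (on $f$) and $3,4$ (on $g$). The identity $\mathcal R\Delta=\Delta^{op}\mathcal R$ gives
$$\mathsf m\,\mathcal R_{31}=\mathsf m\,\sigma\,\mathcal R_{24}.\tag{1}$$
The same relation holds for the other universal $R$-matrix, $\mathcal R_{21}^{-1}$.

Following the twist construction of [DM], let $\mathcal O$ be this vector space with the product
$$fg=\mathsf m\,\mathcal R_{23}(f\otimes g).$$
It is an associative $U$-module algebra for the diagonal action.

Let $\mathrm{op}(f\otimes g)=gf$, so that $\mathrm{op}=\mathsf m\,\sigma\,\mathcal R_{41}$. By (1),
$$fg=\mathrm{op}\,\mathcal R_{41}^{-1}\mathcal R_{31}^{-1}\mathcal R_{24}\mathcal R_{23}(f\otimes g).$$
By the hexagon identities, this says
$$fa=\mathrm{op}\ \mathcal R_{31}^{-1}\mathcal R_{23}(f\otimes a),\tag{2}$$
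where $3$ now denotes the diagonal action on $a$.

A *quantum moment map* is a homomorphism of $U$-module algebras $\mathcal O\to\mathcal A$ such that (2) holds for all $f\in\mathcal O$ and $a\in\mathcal A$. We suppress the map from the notation.

Apart from torus elements, only the $F_i'$ and $E_i''$ act on $f$ in (2). Hence $S\mathcal A=\mathcal AS$ for every bigraded subspace $S$ stable under these operators. Equation (2) also shows that $Z$ is central. Let $f\mapsto f^\natural$ be the $U$-linear projection of $\mathcal O$ onto $Z$.

**Lemma 1.**

(a) $\mathcal O$ is a finitely generated noetherian domain. A bigraded completely prime ideal of $\mathcal O_q(G)$ that is stable under all $F_i'$ and $E_i''$ is also a completely prime ideal of $\mathcal O$.

(b) The matrix $(t_{ij})$ of coefficients of $V_\lambda$ is invertible over $\mathcal O$.

(c) If $f\ne0$, then $(fg)^\natural\ne0$ for some $g$. Thus every nonzero stable ideal meets $Z\setminus\{0\}$.

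(d) Each isotypic component of $\mathcal O$ is a finitely generated $Z$-module.

*Proof.* (a) We have $\mathcal O_\lambda\mathcal O_\mu=\mathcal O_\lambda\cdot\mathcal O_\mu$, so finitely many $\mathcal O_\lambda$ generate. Order a biweight basis $u_j$ of their sum so that the $F_i'$ and $E_i''$ send each $u_j$ into the span of its predecessors. By (2), $u_ju_i$ is a nonzero multiple of $u_iu_j$ plus terms $u_tu_s$ with $s<j$. Hence $\mathcal O$ is noetherian by [BG, I.8.17].

An ideal as in the statement is an ideal of $\mathcal O$ by the definition of the product. Order $X$ totally, compatibly with addition and dominance. For homogeneous $f,g$, take their components $f_0,g_0$ of lowest second weight. Then $fg$ is a nonzero multiple of $f_0\cdot g_0$ plus terms of higher second weight. Applied in $\mathcal O$ and in the quotient, this proves the remaining assertions.

(b) We have $t_{ij}\cdot g=\sum_kt_{ik}g_{kj}$, with $g_{kj}$ independent of $i$. The antipode identity therefore gives a right inverse. Over a noetherian ring, a right inverse of a square matrix is an inverse.

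(c) We may assume that $f$ is homogeneous. Let $h$ be the Haar functional, and choose $g$ of biweight opposite to $f_0$ with $h(f_0\cdot g)\ne0$. The expansion in (a) gives $h(fg)\ne0$, and $h$ is $U$-invariant.

(d) The invariants of $V_\nu^*\otimes\mathcal O$ generate a right $\mathcal O$-submodule. By noetherianity, finitely many invariants generate it. Applying $\natural$ shows that they generate all invariants over $Z$. ∎

### The flag subalgebra

Let $v_{w\lambda}\in V_\lambda$ be an extremal vector. Put
$$\mathcal F_\lambda=V_\lambda\otimes v_{\phi\lambda}\subset\mathcal O_\lambda,\qquad \mathcal F=\bigoplus_{\lambda\in X^+}\mathcal F_\lambda.$$
We identify $\mathcal F_\lambda$ with $V_\lambda^*$ through the functions $u\mapsto\xi(uv_\lambda)$.

For bihomogeneous $f\in\mathcal F$ and $g\in\mathcal O$, the product $fg$ is a nonzero multiple of $f\cdot g$. So $\mathcal F$ is the usual noetherian quantum flag algebra, with products rescaled on bihomogeneous elements. In particular $\mathcal F_\lambda\mathcal F_\mu=\mathcal F_{\lambda+\mu}$. On $\mathcal F$, the diagonal action of $E_i$ is $E_i'$.

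Define
$$Q_w=\bigoplus_\lambda(U^+v_{w\lambda})^\perp,\qquad Q^w=\bigoplus_\lambda(U^-v_{w\lambda})^\perp .$$
Let $d_{w,\lambda}$ span the line of first weight $w\lambda$ in $\mathcal F_\lambda$. Let $D_w$ consist of the nonzero multiples of these elements. We use three published facts, none of which is affected by the rescaling.

**(F1)** [J, §§4.4, 6.3; K] If $u\le w$, then $Q_w\subseteq Q_u$. For regular $\lambda$, we have $d_{u,\lambda}\notin Q_w$ iff $u\le w$, and $d_{u,\lambda}\notin Q^w$ iff $u\ge w$. If $s_iw>w$, then $U^+v_{s_iw\lambda}=\sum_nF_i^nU^+v_{w\lambda}$.

**(F2)** [J, 9.1.10, 10.1.8] The ideals $Q_w$ and $Q^w$ of $\mathcal F$ are completely prime, and $D_w$ is an Ore set.

**(F3)** [G] For $m\le w$, the ring $(\mathcal F/(Q^m+Q_w))[D_m^{-1}]$ is a domain in which the elements of $D_w$ are nonzero. See also [Y, Theorem 3.1 and Remark 3.9], with $U^+$ and $U^-$ interchanged.

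For $f\in\mathcal F_\lambda$ of first weight $\mu$ and homogeneous $a\in\mathcal A$, equation (2) reads
$$fa=q^{(\mu-\phi\lambda,|a|)}af+\sum_j(e_ja)(n_j'f),\tag{3}$$
where $e_j\in U^+$ and $n_j\in U^-$ have nonzero weights. Thus $Q_w\mathcal A$ is an ideal, and modulo this ideal
$$d_{w,\lambda}\,a=q^{(w\lambda-\phi\lambda,|a|)}a\,d_{w,\lambda}.\tag{4}$$

Define the *cell algebra*
$$\mathcal A_w^\circ=(\mathcal A/Q_w\mathcal A)[D_w^{-1}].$$
In it, ratios define $d_{w,\lambda}$ up to a scalar for all $\lambda\in X$. These elements satisfy (4) and have weight $w\lambda+\phi\lambda$.

## 3. The Bruhat strata

In §§3–5, $\mathcal A$ is as in Theorem A. The next proof adapts Joseph's argument for $\mathcal O_q(G)$ [J, §9.3].

**Lemma 2.**

(a) For each prime $P$ of $\mathcal A$ there is a unique $w$ with $Q_w\subseteq P$ and $D_w\cap P=\emptyset$. We call $w$ the *cell* of $P$.

(b) For each bigraded prime $\mathfrak p$ of $\mathcal F$ containing no $\mathcal F_\lambda$, there is an $m$ with $Q^m\subseteq\mathfrak p$ and $D_m\cap\mathfrak p=\emptyset$.

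*Proof.* (a) Let $N_\lambda\subseteq\mathcal F_\lambda$ be the largest graded subspace that maps into $P$ and is stable under all $F_i'$. It is proper by Lemma 1(b), because $\mathcal F_\lambda$ is spanned by a column of $(t_{ij})$.

Take a weight vector $f\notin N_\lambda$ with all $F_i'f\in N_\lambda$, and let $\mu$ be its first weight. By maximality, $f\notin P$. By (3), $f$ is normal modulo $P$, and therefore regular.

Take two such vectors, for $\lambda$ and $\tilde\lambda$, and apply (3) in both orders. Since $q$ is not a root of unity, we obtain
$$(\mu,\tilde\mu)=(\lambda,\tilde\lambda).$$
Taking the two vectors equal shows that $\tilde\mu$ is extremal. Fix $\tilde\lambda$ regular and write $\tilde\mu=w\tilde\lambda$. The displayed equality then forces $\mu=w\lambda$, for every $\lambda$ and every choice of $f$.

Dually, $N_\lambda^\perp/\sum_iE_iN_\lambda^\perp$ is concentrated in weight $w\lambda$. Hence $N_\lambda^\perp=U^+v_{w\lambda}$, which proves existence. For any $w$ as in the statement, $d_{w,\lambda}$ is one of the vectors $f$ above. This proves uniqueness.

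(b) Use (1) for $\mathcal R_{21}^{-1}$. For $f,\tilde f\in\mathcal F$ as above, it gives
$$f\cdot\tilde f=q^{(\lambda,\tilde\lambda)-(\mu,\tilde\mu)}\tilde f\cdot f$$
up to terms in which an element of $U^+$ of nonzero weight has acted on $f$. Repeat the proof of (a) with $E_i'$ in place of $F_i'$. ∎

**Lemma 3.** Each $D_w$ is an Ore set in $\mathcal A$.

*Proof.* Put $d=d_{w,\lambda}$ with $\lambda$ regular. Every element of $D_w$ divides a power of $d$, so it suffices to treat these powers.

Call $a$ *good* if, for each $n$, we have $d^ka\in\mathcal Ad^n$ for all large $k$. The good elements form a subalgebra, which contains the image of $\mathcal F$ by (F2).

For homogeneous $a$, induct on $\dim U^+a$. By (3), $da=\xi ad+b$ with $\xi\in\mathbb C^*$ and $b$ good. The identity $d^{k+1}a=\xi(d^ka)d+d^kb$ shows, by induction on $n$, that $a$ is good. For the other Ore condition, argue in the same way from $ad=\xi^{-1}(da-b)$. ∎

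On the open cell the action of $U$ is inner, as in the work of Joseph and Letzter.

**Lemma 4.** The graded primes with cell $w_0$ are exactly the stable primes.

*Proof.* Put $c=d_{w_0,\lambda}$ with $\lambda$ regular. Apply (2) to $f=E_i'c$ and to $g=F_i''c$. For homogeneous $a$, this gives
$$fa-\xi_1af=\xi_2(E_ia)c,\qquad ga-\xi_3ag=\xi_4(F_ia)c,\tag{5}$$
where the scalars $\xi_j$ are nonzero and depend on $a$ only through $|a|$. So a graded prime modulo which $c$ is regular is stable.

Conversely, for any dominant $\lambda$, the element $d_{w_0,\lambda}$ is a lowest weight vector tensored with a highest weight vector. It therefore generates the $U$-module $\mathcal O_\lambda$. By Lemma 1(b), it lies in no proper stable ideal. Finally, $Q_{w_0}=0$. ∎

## 4. The Gram–Schmidt step

Classically, this step moves a bilinear form to an adjacent Bruhat cell by an elementary congruence. It is related in spirit to the formula $M^TAM$ of [CS] and to Cauchon's deleting derivations [C].

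Fix $s=s_i$ with $sw>w$, and write $E=E_i$ and $\alpha=\alpha_i$. For a graded algebra $S$, let $S[x]$ be the skew polynomial ring with
$$|x|=-\alpha,\qquad ax=q^{(\alpha,|a|)}xa\quad(a\in S).$$

**Proposition 5.** There are graded isomorphisms
$$(\mathcal A/Q_{sw}\mathcal A)[D_w^{-1}]\cong\mathcal A_w^\circ[x],\qquad \mathcal A^\circ_{sw}[D_w^{-1}]\cong\mathcal A^\circ_w[x^{\pm1}].$$
They send an element killed by $E$ to its class in $\mathcal A_w^\circ$. They send the ideal generated by a stable ideal $J$ to $(J\mathcal A_w^\circ)[x]$ and $(J\mathcal A_w^\circ)[x^{\pm1}]$, respectively.

*Proof.* Let $E$ act on $S[x]$ by $E(S)=0$, $E(x)=1$ and
$$E(ab)=E(a)b+q^{(\alpha,|a|)}aE(b).$$
Then $E(x^n)=(n)x^{n-1}$, where $(n)=\sum_{j=0}^{n-1}q^{-j(\alpha,\alpha)}\neq0$. Extracting leading coefficients with powers of $E$ proves:

(∗) A subspace $N\subseteq S[x]$ with $EN\subseteq N$ and $xN\subseteq N$ equals $\bigoplus_nx^nN_0$, where $N_0$ is its space of constant terms.

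Put $\mathcal B=(\mathcal A/Q_{sw}\mathcal A)[D_w^{-1}]$, and let $\pi:\mathcal B\to\mathcal A_w^\circ$ be the quotient map. By (F1), $Q_{sw}$ is $E$-stable. Since $sw>w$, the operator $E$ kills $D_w$. So $E$ acts locally nilpotently on $\mathcal B$. Define
$$\Psi(b)=\sum_{n\ge0}\frac{x^n\,\pi(E^nb)}{(n)!}.$$
This map commutes with $E$.

A linear map into $S[x]$ that commutes with $E$ is determined by its constant terms. Apply this to the maps $a\otimes b\mapsto\Psi(ab)$ and $a\otimes b\mapsto\Psi(a)\Psi(b)$. It follows that $\Psi$ is a homomorphism.

*Surjectivity.* Take $d=d_{w,\lambda}$ with $\lambda$ regular. Then $F_i'd\in Q_w$, and $EF_i'd$ is a nonzero multiple of $d$. So a multiple $y$ of $(F_i'd)d^{-1}$ satisfies $Ey=1$ and $\Psi(y)=x$. By (∗), $\Psi$ is onto.

*Injectivity.* The same construction gives a surjection
$$(\mathcal F/Q_{sw})[D_w^{-1}]\to(\mathcal F/Q_w)[D_w^{-1}][x].$$
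This map is injective. Indeed, if $fd^{-1}$ maps to zero, then $E^nf\in Q_w$ for all $n$ by (F2), and so $f\in Q_{sw}$ by (F1). Hence every element of $Q_w$ is a right multiple of $y$ in the source ring. It follows that $\ker\pi=y\mathcal B$.

If $\ker\Psi\ne0$, it contains a nonzero element killed by $E$. This element has the form $yb$. Choose $n$ maximal with $E^nb\ne0$. Then $E^{n+1}(yb)=(n+1)E^nb\ne0$, a contradiction.

Finally, let $n=\langle w\lambda,\alpha^\vee\rangle$. By weights, $E^kd_{sw,\lambda}\in Q_w$ for $k<n$. Therefore
$$\Psi(d_{sw,\lambda})\in\mathbb C^*x^{n}d_{w,\lambda}.\tag{6}$$
So inverting $D_{sw}$ amounts to inverting $x$. The assertion about $J$ follows from (∗). ∎

**Proposition 6.** The graded primes of $\mathcal A_w^\circ$ are exactly the proper ideals $I\mathcal A_w^\circ$, with $I$ a stable prime. If $J$ is a stable ideal and $J\mathcal A_w^\circ\subseteq I\mathcal A_w^\circ\ne\mathcal A_w^\circ$, then $J\subseteq I$.

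*Proof.* We use downward induction on $\ell(w)$. The case $w_0$ is Lemma 4. Otherwise choose $s$ with $sw>w$. For every stable ideal $J$, Proposition 5 gives
$$(\mathcal A_{sw}^\circ/J\mathcal A_{sw}^\circ)[D_w^{-1}]\cong(\mathcal A_w^\circ/J\mathcal A_w^\circ)[x^{\pm1}].\tag{7}$$

If $J=I$ is prime, the left side is prime or zero by induction. Hence $\mathcal A_w^\circ/I\mathcal A_w^\circ$ is graded-prime or zero, and so is prime or zero.

Conversely, let $P$ be a graded prime of $\mathcal A_w^\circ$. Then $P[x^{\pm1}]$ is prime, and it contracts to a graded prime $I\mathcal A_{sw}^\circ$. By (7), $P=I\mathcal A_w^\circ$.

For the last assertion, (7) gives the inclusion in $\mathcal A_{sw}^\circ[D_w^{-1}]$. Contracting gives $J\mathcal A_{sw}^\circ\subseteq I\mathcal A_{sw}^\circ\ne\mathcal A_{sw}^\circ$, and induction applies. ∎

Together with Lemma 2, this shows that the graded primes of $\mathcal A$ are exactly the proper ideals $P(I,w)$. It also shows that $I$ is the largest stable ideal in $P(I,w)$.

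## 5. Completion of the proof of Theorem A

Fix a stable prime $I$, replace $\mathcal A$ by $\mathcal A/I$, and write $P_w=P(0,w)$. Let $\Sigma$ be the set of $u\in W$ such that no element of $D_u$ vanishes in $\mathcal A$. It contains $w_0$, and it contains every $w$ with $P_w\neq\mathcal A$. By Lemma 3, $D_u$ consists of regular elements for $u\in\Sigma$.

**Step 1: $\Sigma$ has a least element.** Let $\mathfrak i$ be the largest bigraded ideal in the kernel of $\mathcal F\to\mathcal A$. Fix a regular $\lambda$. The product of the $d_{u,\lambda}$ over $u\in\Sigma$ is not nilpotent modulo $\mathfrak i$. So it lies outside some minimal prime $\mathfrak p$ over $\mathfrak i$.

Since $\mathcal F_\lambda\not\subseteq\mathfrak p$ and $\lambda$ is regular, $\mathfrak p$ contains no $\mathcal F_\mu$. Lemma 2(b) gives $m\in\Sigma$ with $Q^m\subseteq\mathfrak p$. By (F1), $u\ge m$ for all $u\in\Sigma$.

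Now take any minimal prime over $\mathfrak i$ that misses $D_m$. The element attached to it by Lemma 2(b) lies in $\Sigma$ and is at most $m$, so it equals $m$. Thus $Q^m$ lies in every minimal prime of $(\mathcal F/\mathfrak i)[D_m^{-1}]$. Consequently
$$(Q^m)^k=0\quad\text{in }\mathcal B:=\mathcal A[D_m^{-1}]\text{ for some }k.\tag{8}$$

**Step 2: a freeness statement.** By (8), $M=\mathcal B/Q^m\mathcal B$ is nonzero. It is a left module over $S=(\mathcal F/Q^m)[D_m^{-1}]$. Put
$$S^0=\{d_{m,\lambda}^{-1}f:\lambda\in X^+,\ f\in\mathcal F_\lambda\},\qquad\text{so that}\qquad S=\bigoplus_{\lambda\in X}S^0d_{m,\lambda}.$$

The $E_i$ preserve $Q^m$ and kill $D_m$ modulo $Q^m$. So $U^+$ acts compatibly on $S$ and $M$, and each element is killed by all sufficiently long monomials in the $E_i$. The $U^+$-invariants of $(U^-v_{m\lambda})^*$ form the line $\mathbb Cd_{m,\lambda}$. Hence $(S^0)^{U^+}=\mathbb C$.

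The multiplication map $S^0\otimes M^{U^+}\to M$ is injective. Indeed, a nonzero kernel would contain a nonzero invariant, and all invariants lie in $1\otimes M^{U^+}$.

Apply the same argument to the cokernel, and continue. This gives an ascending filtration of $M$ with free quotients, which is exhaustive by local nilpotence. So $M$ is a free $S^0$-module.

**Step 3: every $w\ge m$ occurs.** Put $\mathfrak r=S^0\cap Q_wS$. The module $M/Q_wM=M/\mathfrak rM$ is nonzero and free over $S^0/\mathfrak r$. By (F3), the elements of $D_w$ act injectively on it. Therefore
$$P_w\subseteq(Q^m+Q_w)\mathcal B\ne\mathcal B.\tag{9}$$
So $P_w$ is proper and misses $D_m$. This proves the first assertion of Theorem A, with $m(I)=m$.

**Step 4: inclusions.** Let $m\le u\le w$. Let $\mathfrak a$ be the image of the ideal $P_w\mathcal B$ in the prime ring $\bar{\mathcal B}=\mathcal B/P_u\mathcal B$. Since $Q_w\subseteq Q_u$, (9) gives $\mathfrak a\subseteq Q^m\bar{\mathcal B}$. Then $\mathfrak a^{j+1}\subseteq Q^m\mathfrak a^j$, so $\mathfrak a$ is nilpotent by (8). Thus $\mathfrak a=0$ and $P_w\subseteq P_u$.

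Return to the original algebra. If $I\subseteq I'$ and $w\ge w'\geq m(I')$, then $w'\ge m(I)$ and
$$P(I,w)\subseteq P(I,w')\subseteq P(I',w').$$
Conversely, suppose $P(I,w)\subseteq P(I',w')$. Then $I\subseteq I'$ by Proposition 6. Also $Q_w$ misses $D_{w'}$, so $w'\le w$ by (F1). ∎

## 6. Finiteness and Casimirs

The strategy of bounding a lowest type comes from the theory of Harish-Chandra modules. Here the bound comes from a determinant.

**Proposition 7.** Let $Z\to\kappa$ be a $\mathbb C$-algebra homomorphism to a field. Then chains of stable ideals in $\mathcal B=\mathcal O\otimes_Z\kappa$ have bounded length.

*Proof.* By Lemma 1(d), all multiplicities in $\mathcal B$ are finite over $\kappa$. It therefore suffices to find a finite set of weights such that every nonzero quotient $M=J/J'$ of stable ideals contains $V_\nu$ for some $\nu$ in the set.

The bimodule $M$ is a left $\mathcal B$-module. Composing right multiplication with the inverse braiding also makes it a left module over the braided opposite algebra $\mathcal B'$. In the notation of (2), these two actions are
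$$\mathrm{op}\,\mathcal R_{31}^{-1}\mathcal R_{23}\qquad\text{and}\qquad\mathrm{op}\,\mathcal R_{31}^{-1}\mathcal R_{32}^{-1}.$$

Put $\tau=-w_0\phi^{-1}$, and let $r$ be its order. Restrict both actions to $\mathcal O_{\phi^{-1}\omega}\cong V_{\tau\omega}^*\otimes V_\omega$. By duality we obtain $U$-linear maps
$$L,L':V_\omega\otimes M\to V_{\tau\omega}\otimes M,\qquad L=L'\circ\mathcal R_{21}\mathcal R.\tag{10}$$
The map $L$ is invertible by Lemma 1(b), and hence so is $L'$. Composing $r$ successive maps of each kind gives automorphisms $\mathbf L$ and $\mathbf L'$ of $V_\omega\otimes M$.

The operator $\mathbf L$ is multiplication by a matrix over $\mathcal B$ that does not depend on $M$. This matrix lies in the algebra of $U$-linear, right $\mathcal B$-linear endomorphisms of $V_\omega\otimes\mathcal B$. That algebra is $\operatorname{Hom}_U(V_\omega,V_\omega\otimes\mathcal B)$, which is finite-dimensional. The same applies to $\mathbf L'$ over $\mathcal B'$. So the eigenvalues of both operators lie in a finite subset of $\bar\kappa^*$ that does not depend on $M$.

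Put $\Omega(\lambda)=(\lambda,\lambda+2\rho)$, and choose $V_\nu\subseteq M$ with $\Omega(\nu)$ minimal. Suppose $V_\mu\subseteq V_\omega\otimes V_\nu$. The spaces
$$H_j=\operatorname{Hom}_U(V_\mu,V_{\tau^j\omega}\otimes M)$$
all have the same finite dimension $n>0$. By (10),
$$\frac{\det(\mathbf L|H_0)}{\det(\mathbf L'|H_0)}=\prod_{j=0}^{r-1}\det(\mathcal R_{21}\mathcal R\,|\,H_j).$$
By the ribbon identity, the eigenvalues of the operators on the right are $q^{\Omega(\omega)+\Omega(\nu')-\Omega(\mu)}$, where $V_{\nu'}$ occurs in $M$.

Apply a group homomorphism $\bar\kappa^*\to\mathbb Q$ that sends $q$ to $1$. The left side becomes at most $nb_\omega$, for a constant $b_\omega$ independent of $M$ and $\mu$. By minimality of $\Omega(\nu)$,
$$r\bigl(\Omega(\omega)+\Omega(\nu)-\Omega(\mu)\bigr)\le b_\omega .$$

The monoid $X^+$ is generated by lifts of the fundamental weights, together with plus and minus a basis of $X^W$. Write $\nu=\sum n_\eta\eta$ in these generators, with $n_\eta\geq0$ and $\sum n_\eta=O(\|\nu\|)$.

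Whenever $n_\eta>0$, we may take $\omega=-w_0\eta$ and $\mu=\nu-\eta$. The inequality then bounds $(\nu,\eta)$ above by a constant. Therefore $\|\nu\|^2=\sum n_\eta(\nu,\eta)=O(\|\nu\|)$, and $\nu$ lies in a fixed finite set. ∎

### Proof of Theorem B(1)

By Proposition 7, $\mathcal O/(\ker\chi)\mathcal O$ has finite length as an equivariant bimodule. Each of its stable primes $I$ is the left annihilator of a minimal nonzero stable ideal of the quotient by $I$. Thus $I$ is the annihilator of one of finitely many composition factors.

By Lemma 1(c,d), each isotypic component of $\mathcal O$ embeds in some $Z^n$ by a map $f\mapsto((fg_j)^\natural)_j$. This embedding splits after inverting one nonzero element of $Z$. For each $\lambda$, also choose a nonzero element of the form $(d_{e,\lambda}g)^\natural$.

Suppose $\chi$ kills none of these countably many elements. Then every nonzero stable ideal of $\mathcal O/(\ker\chi)\mathcal O$ contains a nonzero invariant, which is a scalar. So $(\ker\chi)\mathcal O$ is a maximal stable ideal, and it misses $D_e$. It lies in a graded prime, hence in a stable prime by Proposition 6. It is therefore prime, and $m=e$ by Theorem A. ∎

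### Proof of Theorem B(2)

Let $S$ be the localization of $\mathcal O/P(I,w)$ at its homogeneous regular elements, and let $C$ be the center of $S$. We use the Goodearl–Letzter stratification theorem [GL; BG, II.2–II.3]. It says that:

- $C$ is a Laurent polynomial ring over its degree-zero field $C^0$;
- extension and contraction identify the ideals of $C$ with those of $S$;
- the primes of $\mathcal O$ with largest graded ideal $P(I,w)$ correspond to the primes $\mathfrak p$ of $C$.

If $P$ corresponds to $\mathfrak p$, then the center of $\operatorname{Frac}(\mathcal O/P)$ is $\operatorname{Frac}(C/\mathfrak p)$. To see this, note that commutators with finitely many homogeneous generators define a map of graded $C$-modules with kernel $C$. Such maps split, so $S/\mathfrak pS$ has center $C/\mathfrak p$. The denominators of a central fraction form a nonzero ideal, which meets this center nontrivially.

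Let $0\ne z\in C$ have weight $\beta$. Since $z$ commutes with every $d_{w,\lambda}$, equation (4) gives $w^{-1}\beta=\phi^{-1}\beta$. So $\beta\in\phi L_w$. On the other hand, the central elements $d_{w,\lambda}$ with $\lambda\in L_w$ realize all weights in $2\phi L_w$. Hence $C$ is finite over $C^0[d_{w,\lambda}:\lambda\in L_w]$.

It remains to show that $C^0$ is finite over $\kappa=\operatorname{Frac}(Z/(Z\cap I))$. Elements of weight zero commute with $x$. So (7) embeds the field $C^0$ for $w$ into the corresponding field for $sw$, compatibly with $\kappa$. We may therefore assume $w=w_0$.

By Proposition 7, the prime ring $\mathcal B=(\mathcal O/I)\otimes_Z\kappa$ has a smallest nonzero stable ideal $J_0$. For $0\neq t\in C^0$, consider the nonzero graded ideal
$$J=\{a\in\mathcal B:ta\in\mathcal B\}.$$
By (5) and the regularity of $c$, we have $E_i(ta)=tE_ia$ and $F_i(ta)=tF_ia$ for $a\in J$. So $J$ is stable, and multiplication by $t$ is $U$-linear on it. Thus $tJ_0\supseteq J_0$. The same holds for $t^{-1}$, so $tJ_0=J_0$.

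The field $C^0$ therefore acts on a nonzero multiplicity space of $J_0$, which is finite-dimensional over $\kappa$. ∎

When $I=0$, Lemma 1(c) gives $J_0=\mathcal B$, so $t=t\cdot1\in\mathcal B^U=\kappa$. Thus
$$C^0=\operatorname{Frac}Z\quad\text{for every }P(0,w).\tag{11}$$

### Proof of Theorem B(3)

The algebra $\mathcal O$ is noetherian and of countable dimension over $\mathbb C$. So locally closed primes are primitive, and for primitive $P$ the center of $\operatorname{Frac}(\mathcal O/P)$ is $\mathbb C$ [BG, II.7]. In that case the listed elements are scalars.

Conversely, suppose they are scalars. Then $C^0=\mathbb C$, and $\mathfrak p$ is maximal by (2). By Proposition 7, there is a smallest stable ideal $J\supsetneq I$.

Let $P'\supsetneq P$ be prime, with pair $(I',w')$. Since $\mathfrak p$ is maximal, $(I',w')\ne(I,w)$. So $P'$ contains either $J$ or the element $d=d_{w,\lambda}$, for a fixed regular $\lambda$. Thus every such $P'$ contains $dJ$, while $P$ does not. Hence $P$ is locally closed.

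The primitive ideals belonging to $(I,w)$ are consequently the maximal ideals of $C$, a Laurent polynomial ring in $\operatorname{rk}L_w$ variables. ∎

## 7. Bilinear forms

Take $G=GL_N$, $\phi=1$, and the standard form on $X=\mathbb Z^N$. Put $\mathbf 1=(1,\dots,1)$.

On the square of the vector representation $V$, the operator $\mathcal R_{21}^{-1}$ is $R$. Write $a_{ij}$ for the quantum matrix entry $t_{ij}$ regarded as an element of $\mathcal O$. The definition of the product gives
$$t_{ij}\cdot t_{kl}=q^{\delta_{jk}}a_{ij}a_{kl}+\delta_{j>k}(q-q^{-1})a_{ik}a_{jl}.$$
In matrix form, $T_1\cdot T_2=A_1R^{t_1}A_2$. So the RTT relation becomes the reflection equation.

Twisting the tensor algebra on $V\otimes V$ gives a free algebra on the same generators, and preserves the ideal generated by any $U\otimes U$-submodule. Hence $\mathbb A_N$ is $\mathcal O_q(M_N)$ with the new product, and $\mathcal O=\mathbb A_N[\det^{-1}]$. Iterating the formula for $T_1\cdot T_2$ identifies the Sklyanin minors $[S|T]$ with the ordinary quantum minors.

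### The invariants

Let $Z'\subseteq\mathbb A_N$ be the subalgebra killed by all $E_i$ and $F_i$. Its weights are multiples of $\mathbf 1$, so it is central by (2). The ring $Z$ is the degree-zero part of $Z'[\det^{-1}]$.

Let $e_S\in V^{\otimes|S|}$ be the $q$-antisymmetrized tensor with index set $S$. The map $e_S\otimes e_T\mapsto[S|T]$ is $U$-linear. Moreover,
$$\sum_{|S|=k}(-q)^{\ell(S)}e_S\otimes e_{S^c}=e_{\{1,\dots,N\}}$$
is $U_q(\mathfrak{sl}_N)$-invariant. Inserting one copy of this tensor in the middle of another gives the invariant
$$\sum_{S,T}(-q)^{\ell(S)+\ell(T)}e_S\otimes e_T\otimes e_{T^c}\otimes e_{S^c}.$$
Its image is $C_k$, so $C_k\in Z'$. Likewise, $\mathrm{Pf}$ is the image of $e_{\{1,\dots,N\}}$, so $\mathrm{Pf}\in Z'$.

At $q=1$, take $A$ block diagonal with antidiagonal $2\times2$ blocks, and one $1\times1$ block if $N$ is odd. Then $\det(A+tA^T)$ is a general palindromic polynomial of degree $N$. Also $\mathrm{Pf}^2$ is a nonzero multiple of $\det(A-A^T)$. So $C_k$ ($0\le k<N/2$) and $\mathrm{Pf}$ are algebraically independent at $q=1$. The PBW lattice of $\mathcal O_q(M_N)$ over $\mathbb Q[q^{\pm1}]$ is closed under the new product. Hence they are independent for transcendental $q$.

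Finally, $\mathbb A_N=\bigoplus_\lambda V_\lambda\otimes V_\lambda$, summed over partitions with at most $N$ parts. A summand contains an invariant exactly when $\lambda_i+\lambda_{N+1-i}$ is constant, and the invariant is then unique up to a scalar. These partitions form the free monoid generated by $(2^k,1^{N-2k})$ for $0\le k<N/2$, together with $(1^{N/2})$ when $N$ is even. Comparing Hilbert series gives
$$Z'=\mathbb C[\,C_k\ (0\le k<N/2),\ \mathrm{Pf}\,].\tag{12}$$

A homogeneous element of $Z'$ generates a stable ideal. Thus $Z'$ embeds in every $\mathcal O/P(0,w)$.

### Proof of Theorem C(3)

The span of the $a_{ij}$ with $(i,j)\in Y$ is stable under all $F'$ and $E''$ operators. It therefore generates the same ideal $J_Y$ for both products. The corresponding quotient of $\mathcal O_q(M_N)$ is an iterated Ore extension in the remaining entries, and $\det\ne0$ in it. So $J_Y$ is completely prime in $\mathcal O$ by Lemma 1(a).

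By the PBW basis, the minor with rows $i_1<\dots<i_k$ and columns $1,\dots,k$ survives modulo $J_Y$ exactly when no $(i_j,j)$ lies in $Y$. The largest such row set is $w_Y\{1,\dots,k\}$. So $J_Y$ has cell $w_Y$.

Let $J_\triangle$ correspond to the diagram of all entries below the diagonal. It has cell $e$, so it contains $P(0,e)$.

For the reverse inclusion, induct on the column $k$. Modulo the subdiagonal entries of earlier columns, the minor
$$[\{1,\dots,k-1,i\}\,|\,\{1,\dots,k\}]\in Q_e\qquad(i>k)$$
equals $da_{ik}$ for some $d\in D_e$. Hence $a_{ik}\in P(0,e)$.

Thus $J_Y\subseteq J_\triangle=P(0,e)$. By Theorem A, $J_Y=P(0,w_Y)$. ∎

### Proof of Theorem C(2)

The ring $\mathcal O_e^\circ=\mathcal O/J_\triangle$ is a domain. The prime ring $\mathcal O_{sw}^\circ$ embeds in its localization $\mathcal O_w^\circ[x^{\pm1}]$. So every $\mathcal O_w^\circ$ is a domain. Its weights span $\mathbb Q^N$, since $a_{ii}\notin P(0,e)\supseteq P(0,w)$.

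Call a homogeneous element $z\neq0$ *$q$-central* if there is $\theta\in\mathbb Q^N$ such that $za=q^{(\theta,|a|)}az$ for all homogeneous $a$.

**Claim.** Every $q$-central $z\in\mathcal O_w^\circ$ lies in $d_{w,\lambda}\operatorname{Frac}Z'$ for some $\lambda\in X$.

*The case $w=e$.* The $a_{ii}$ are central units of weights $2\epsilon_i$. So $\theta=0$, and $z$ is central. The algebra is graded-free over the Laurent ring in the $a_{ii}$. Hence $z$ has nonzero image in $U_q'(\mathfrak{so}_N)$. If $\beta=|z|$, a sign change $\varepsilon\in\{\pm1\}^N$ multiplies this image by $\prod_i\varepsilon_i^{\beta_i}$.

The ordered monomials in the $a_{ij}/(q-q^{-1})$, $i<j$, form a basis of $U'_q(\mathfrak{so}_N)$. They span an integral form that specializes at $q=1$ to $U(\mathfrak{so}_N)$ [N, MRS]. The center and its sign eigenspaces are defined over $\mathbb Q(q)$. Rescaling and specializing therefore gives a nonzero central element of $U(\mathfrak{so}_N)$ with the same sign character.

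That element is $SO_N$-invariant, so all $\beta_i$ have the same parity. The sum $\sum\beta_i$ is even, so they can all be odd only when $N$ is even. Multiplying $z$ by $\mathrm{Pf}$ if necessary, and by a monomial in the $a_{ii}^{\pm1}$, gives a central element of weight zero. The claim follows from (11).

*From $w$ to $sw>w$.* Write $z=\sum_kx^kz_k\in\mathcal O_w^\circ[x^{\pm1}]$, where $|z_k|=|z|+k\alpha$. Commuting $z$ with $x$ shows that
$$(\alpha,|z|+k\alpha)=-(\theta,\alpha)\quad\text{whenever }z_k\ne0.$$
So only one term occurs, and its coefficient $z_k$ is $q$-central. By induction and (6),
$$z\in x^jd_{sw,\lambda}\operatorname{Frac}Z'$$
for some $j$ and $\lambda$. Then $x^j$ is $q$-central. Commutation with $\mathcal O_w^\circ$ shows that its parameter is $-j\alpha$. Commutation with $x$ then gives $j=0$. This proves the claim.

By Proposition 6 and Lemma 1(c), the ring $\mathcal O_w^\circ\otimes_Z\operatorname{Frac}Z$ has no nonzero graded prime, so it is graded-simple. It therefore contains every homogeneous central fraction. By the claim and (4), the center of the skew field is generated by $Z'$ and the $d_{w,\lambda}$ with $w\lambda=\lambda$.

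These $\lambda$ have a basis consisting of the indicator vectors of the cycles of $w$. The corresponding elements are those in the theorem, and their product is a multiple of $C_0$. Omit one cycle. The monomials in the remaining cycle elements have distinct weights modulo $\mathbb Z\mathbf 1$. Together with (12), this proves algebraic independence. ∎

### Proof of Theorem C(1)

Let $z\in\mathbb A_N$ be central, homogeneous and nonzero. By the claim, $z=d_{w_0,\lambda}\zeta_1/\zeta_2$ with $\zeta_1,\zeta_2\in Z'$ and $w_0\lambda=\lambda$.

Suppose $(\lambda,\alpha_i)<0$ for some $i$. Write $\lambda=\mu-\nu$, with $\mu,\nu$ dominant and $(\mu,\alpha_i)=0$. Up to a scalar,
$$z\,\zeta_2\,d_{w_0,\nu}=\zeta_1\,d_{w_0,\mu}.$$
Modulo $P(0,w_0s_i)$, the left side vanishes because $d_{w_0,\nu}\in Q_{w_0s_i}$. The right side does not vanish, because $d_{w_0,\mu}\in D_{w_0s_i}$. This is a contradiction.

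So $\lambda$ is dominant and fixed by $w_0$, which forces $\lambda\in\mathbb Z\mathbf 1$. Thus $z\in\operatorname{Frac}Z'$. Since $\mathbb A_N$ is a domain, $z$ is killed by all $E_i$ and $F_i$. Now apply (12). ∎

### Proof of Corollary D

The primes of $U'_q(\mathfrak{so}_N)$ are the primes of $\mathcal O_e^\circ$ that contain all $a_{ii}-1$. Those belonging to $(I,e)$ correspond to the primes of
$$C/(a_{11}-1,\dots,a_{NN}-1),$$
with $C$ as in §6. This is a nonzero commutative algebra graded by $(\mathbb Z/2)^N$. Its ring of invariants under sign changes is the field $C^0$. Its primes therefore form a single orbit of $\{\pm1\}^N$, which proves the bijection. The remaining assertions follow from Theorem B. ∎
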